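\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\ff}{\mathbf f}
\newcommand{\FF}{\mathbf F}
\newcommand{\uu}{\mathbf u}
\newcommand{\zz}{\mathbf z}
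\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}

\title[Zilber--Pink for curves in $Y(1)^3$]{A short proof of the Zilber--Pink conjecture for curves in $Y(1)^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Papas's theorem that the Zilber--Pink conjecture
holds for curves in $Y(1)^3$. The main step is a polynomial height bound
for points with three isogenous coordinates. We keep the local relations
of the original proof, but replace its interpolated Hasse principle by an
elementary statement on linear relations among values of power series.
This statement is proved in full, with a single auxiliary polynomial. It
requires linear independence only along plane curves, and no local
estimates for the coefficients of the relations.
\end{abstract}

\maketitle

\section{Introduction}

A subvariety of $Y(1)^3=\mathbb A^3$ is \emph{special} if it is an
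irreducible component of a locus cut out by modular equations
$\Phi_N(j_i,j_k)=0$ and by equations fixing a coordinate at a singular
modulus. For curves, the Zilber--Pink conjecture is the following
statement, recently proved by Papas \cite{Pap26}.

\begin{theorem}\label{thm:main}
An irreducible complex curve $C\subset Y(1)^3$ that lies in no proper
special subvariety has finite intersection with the union of all special
subvarieties of codimension at least two.
\end{theorem}

Pila \cite{Pil17} settled the case of curves that are not defined over
$\Qbar$. Over $\Qbar$, Habegger and Pila \cite{HP12} treated asymmetric
curves, and their argument reduces the general case to a height bound.
Under conditions at the boundary of $C$, such bounds were obtained by Daw
and Orr \cite{DO25}, by Papas \cite{Pap24}, and by the three authors
together \cite{DOP25}, using the $G$-function method of Bombieri
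\cite{Bom81} and Andr\'e \cite{And89}.

Following Andr\'e \cite{And95}, the paper \cite{DOP25} also expands the
periods around an interior point. A commutator then gives one relation
for all ordinary places, while the relations at supersingular places
involve integers that vary with the place. In work on curves in
$\mathcal A_2$, OpenAI \cite{OAI26a} eliminated such integers by
comparing a relation with its Frobenius conjugate. The resulting
relations hold at only a small proportion of the places, and are
exploited through an interpolation theorem proved by descent on
subvarieties. Papas combines these ideas, quoting from separate notes a
version of that theorem which he calls the interpolated Hasse principle.
A proof of the conjecture for all mixed Shimura varieties has since been
announced \cite{OAI26b}. We have not examined that manuscript and use
nothing from it.

Our proof uses the same relations and the same division of the places as
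\cite{Pap26}. It also uses two observations from that paper, the matching
of the coordinates in Lemma~\ref{lem:independence}(2) and the sign
argument in Lemma~\ref{lem:frobenius}. The idea of constructing an
auxiliary polynomial modulo a relation comes from \cite{OAI26a}. The
simplifications are the following.
\begin{itemize}
\item The interpolated Hasse principle is replaced by
Proposition~\ref{prop:linear}, whose proof uses resultants and linear
algebra and has no descent. Its hypothesis is linear independence along
plane curves. In \cite{Pap26}, non-triviality has to be checked along
divisors on the normalizations of subvarieties of a space that includes
the matrices of the isogenies.
\item Only the global height of these matrices is needed, and it is read
off from V\'elu's formulas. This replaces the local estimates, integral
de Rham lattices and Hodge norm asymptotics of \cite[\S4]{Pap26}.
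\item The uniform bound for Hecke correspondences
\cite[Proposition~7.2]{Pap26} is not needed. The only correspondence that
matters passes through a fixed non-CM point, which determines its
degrees.
\item Places of multiplicative reduction do not occur, and no theorem on
$G$-functions is used.
\end{itemize}

\subsection{The height bound}\label{subsec:setup}
Let $C$ be as in Theorem~\ref{thm:main} and defined over $\Qbar$, with
coordinates $j_1,j_2,j_3$. Where $j_i\ne0,1728$, the equation
\[
 E_i:\quad \mathsf y^2=\mathsf x^3+3j_i(1728-j_i)\,\mathsf x+2j_i(1728-j_i)^2
\]
defines a family of elliptic curves with invariant $j_i$. Let $\cS$ be
the set of $s\in C(\Qbar)$ whose coordinates are the invariants of three
isogenous curves without complex multiplication. Put
\[
 d_s:=\max\bigl(2,[\Q(s):\Q]\bigr),\qquad h_s:=\max\bigl(2,h(s)\bigr),
\]
where $h$ is the absolute logarithmic height.

\begin{theorem}\label{thm:height}
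There is a constant $c$, depending only on $C$, such that
$h_s\le d_s^{\,c}$ for all $s\in\cS$.
\end{theorem}

Theorem~\ref{thm:main} follows by the known reduction recalled in
Section~\ref{sec:proofs}.

\subsection{Outline of the proof}
Fix a center $s_0\in\cS$ and a local parameter $x$ at $s_0$. The height
of $s\in\cS$ is accounted for by the places at which $s$ is close to
$s_0$. These places fall into $O(d_s)$ classes. On each class there is a
common linear relation among the values of fixed power series at
$\xi=x(s)$, and possibly at one conjugate $\eta$ of $\xi$
(Sections~\ref{sec:transport}--\ref{sec:proofs}).

Suppose that $h_s$ exceeds every power of $d_s$. Among $\xi$, $\eta$ and
the coefficients of the relation, we keep a maximal set of numbers that
satisfy no polynomial equation of small degree and height, say $n$ of
them. Eliminating the others leaves one equation $G=0$. Vanishing modulo
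$G$ to order $m$ imposes about $m^{n-1}$ linear conditions, whereas a
polynomial of degree $D$ has about $D^n$ coefficients. We can therefore
take $m$ much larger than $d_sD$. The product formula then forces the
polynomial to vanish at the numbers we kept, contrary to their choice
(Section~\ref{sec:linear}).

\subsection{Notation}
We view $\Qbar$ inside $\CC$. For a place $w$ of a number field $M$, the
absolute value $|\cdot|_w$ extends a standard absolute value of $\Q$, and
$n_w:=[M_w:\Q_w]/[M:\Q]$. For a tuple $\al$, let $|\al|_w$ be the largest
absolute value of an entry, so that $h(\al)=\sum_wn_w\log^+|\al|_w$. The
height of a matrix or polynomial is that of the tuple of its entries or
coefficients. Implied constants depend only on data that have been fixed,
and never on $s$.

For $s\in\cS$ and $k\in\{2,3\}$, let $a_k$ be a generator of
$\Hom(E_{1,s},E_{k,s})\cong\Z$, and let $N_k$ be its degree. By
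\cite[Th\'eor\`eme~1.4]{GR14}, two geometrically isogenous elliptic
curves over a number field of degree $d$ are joined by an isogeny of
degree $\ll d^2(\max(1,h_F)+\log d)^2$, where $h_F$ is the stable
Faltings height of either curve. Since $\max(1,h_F)\asymp\max(1,h(j))$
\cite[Proposition~2.1]{Sil86}, we have
\begin{equation}\label{eq:degrees}
 N_2,N_3\ll(d_sh_s)^3.
\end{equation}

\begin{remark}\label{rem:simple}
If $E,E'$ are isogenous non-CM curves over $\Qbar$, the only isogenies
$E\to E'$ with cyclic kernel are the two generators of $\Hom(E,E')$.
Hence $\Phi_m(j(E),j(E'))=0$ for exactly one $m$, and $j(E')$ is a simple
root of $\Phi_m(j(E),\cdot)$.
\end{remark}

\subsection{Constant coordinates}
If some $j_i$ is constant on $C$, then for $s\in\cS$ all three fibers are
isogenous to a fixed curve, by isogenies of degree at most $N_2N_3$. An
isogeny of degree $N$ changes $h_F$ by at most $\frac12\log N$
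\cite[Lemma~5]{Fal83}. So \eqref{eq:degrees} gives
$h_s\ll\log(d_sh_s)$, which implies Theorem~\ref{thm:height}. In proving
that theorem we may thus assume that no coordinate is constant, and also
that $\cS$ is infinite.

\section{Linear relations at a set of places}\label{sec:linear}

In this section $K$ is a fixed number field. Elliptic curves play no
role.

\subsection{Regular series}\label{subsec:regular}
Call $f=\sum\gamma_nx^n\in K[[x]]$ \emph{regular} if it is an entry of a
column $\FF$ over $K[[x]]$ satisfying
\begin{equation}\label{eq:system}
 q\,\FF'=\Omega\,\FF,\qquad q\in K[x],\quad q(0)\ne0,
\end{equation}
with $\Omega$ a matrix over $K[x]$. Direct sums and tensor products show
that the regular series form a $K$-algebra. By induction,
$q^n\FF^{(n)}=\Omega_n\FF$, where the coefficients of the polynomial
matrix $\Omega_n$ lie in the ring generated by those of $q$ and $\Omega$.
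Moreover $\FF$ converges near $0$ under every complex embedding. Hence
there is an integer $\Lambda\ge1$ such that $\Lambda^{n+1}n!\,\gamma_n$
is an algebraic integer and every conjugate of $\gamma_n$ has absolute
value at most $\Lambda^{n+1}$. In particular
\begin{equation}\label{eq:taylor}
 h(\gamma_n)\ll1+n^2.
\end{equation}

Choose a radius $r_p\in(0,1]$ for each $p\le\infty$, and put $r_w:=r_p$
for $w\mid p$. Let $g=\sum\gamma_{ab\nu}x^ay^b\uu^\nu$ be a power series
in $x,y$ that is polynomial in further variables $\uu$. Let $\|g\|_w$ be
the supremum of the numbers $|\gamma_{ab\nu}|_wr_w^{a+b}$ if $w$ is
finite, and their sum otherwise. This norm is submultiplicative. If $g$
has no terms of degree less than $m$ in $(x,y)$, and
$|(\xi,\eta)|_w<r_w$, then
\begin{equation}\label{eq:schwarz}
 |g(\xi,\eta,\be)|_w\le\|g\|_w\,\max(1,|\be|_w)^{\deg_{\uu}g}
 \Bigl(\frac{|(\xi,\eta)|_w}{r_w}\Bigr)^m.
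\end{equation}
The radii are \emph{adapted} to a finite set of regular series if their
norms are finite at all places and at most $1$ at almost all places.
Since $|n!|_p\ge p^{-n/(p-1)}$, we obtain adapted radii by taking
$r_p=p^{-1/(p-1)}$ outside a sufficiently large finite set of places, and
any sufficiently small $r_p$ inside it.

For the rest of the section, fix tuples $\ff_1,\dots,\ff_l$, each entry
of which is a regular series in $x$ or a regular series in $y$. Write
$\ff$ for the list of all these entries.

\subsection{A zero estimate}
A \emph{branch} is a Puiseux series $\psi\in\CC[[x^{1/e}]]$, for some
$e\ge1$, that is algebraic over $\CC(x)$ and has $\psi(0)=0$. Write
$g|_\psi:=g(x,\psi(x))$. The branches \emph{of} a polynomial $Q$ are
those with $Q|_\psi=0$. A tuple of series is \emph{independent along
$\psi$} if the restrictions of its entries are linearly independent over
the field $\overline{\CC(x)}$ of algebraic Puiseux series.

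The next lemma is a variant of Shidlovskii's lemma
\cite[Chapter~3]{Shi89}. An estimate of this kind is also used in
\cite{OAI26a}.

\begin{lemma}\label{lem:zero}
Let $\delta\ge2$. Let $Q\in\CC[x,y]$ be squarefree, not divisible by $x$,
and of degree at most $\delta$. Let $g$ be a complex polynomial of degree
at most $\delta$ in $x,y,\ff$, with $g|_\psi\ne0$ for every branch $\psi$
of $Q$. Then
\[
 \dim\CC[[x,y]]/(Q,g)\le\delta^{O(1)}.
\]
\end{lemma}

\begin{proof}
The dimension is a sum of at most $\delta$ terms $\ord_z(g|_\psi)$, where
$\psi$ is a branch of $Q$ and $z=x^{1/e}$ with $e$ minimal. We bound one
of them.

Let $\FF$ be the column of all monomials of degree at most $\delta$ in
the entries of the columns \eqref{eq:system} that define $\ff$. Its
length is $\mu\le\delta^{O(1)}$. There are a fixed $q\in K[x,y]$ with
$q(0,0)\ne0$ and polynomial matrices $\Omega_1,\Omega_2$ of bounded
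degree such that $q\,\partial_x\FF=\Omega_1\FF$ and
$q\,\partial_y\FF=\Omega_2\FF$. Put
$\partial:=xq(Q_y\partial_x-Q_x\partial_y)$, and write $g=\Pi_0\FF$ with
a polynomial row $\Pi_0$. Then $\partial^ig=\Pi_i\FF$, where
\[
 \Pi_{i+1}:=\partial\Pi_i+x\,\Pi_i(Q_y\Omega_1-Q_x\Omega_2),\qquad
 \deg\Pi_i\ll(i+1)\delta.
\]

Now restrict everything to $\psi$. Then $d\FF/dz=\Omega\FF$ with $\Omega$
over $\CC[[z]]$, and $\partial$ acts as $a\,d/dz$, where
$a:=zqQ_y/e$ is a nonzero element of $z\CC[[z]]$. Thus $\partial$ does
not decrease $\ord_z$, and $\Pi_{i+1}=a\nabla\Pi_i$ for
$\nabla\Pi:=d\Pi/dz+\Pi\Omega$.

Take $\rho\le\mu$ maximal such that $\Pi_0,\dots,\Pi_{\rho-1}$ are
linearly independent over $\CC((z))$. Their span is stable under
$\nabla$, and so is its intersection $\mathcal N$ with $\CC[[z]]^\mu$.
The ideal $\mathcal N\FF$ of $\CC[[z]]$ contains $g\ne0$ and is stable
under $d/dz$. Hence $\Pi\FF=1$ for some $\Pi\in\mathcal N$. Let $\Delta$
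be a nonzero $\rho\times\rho$ minor of the rows
$\Pi_0,\dots,\Pi_{\rho-1}$. By Cramer's rule, $\Delta\Pi$ is a
$\CC[[z]]$-linear combination of these rows. So $\Delta$ lies in the
ideal generated by the $\partial^ig$, and $\ord_zg\le\ord_z\Delta$.
Finally, $\Delta$ is the restriction of a polynomial of degree
$O(\mu^2\delta)$, so B\'ezout's theorem gives
$\ord_z\Delta\ll\mu^2\delta^2$.
\end{proof}

\subsection{The auxiliary polynomial}

\begin{proposition}\label{prop:linear}
Fix radii adapted to $\ff$ and a polynomial $R\in K[x,y]$. Assume:
\begin{enumerate}
\item[(I)] along every branch $\psi$ with $R|_\psi\ne0$, at least one of
the tuples $\ff_k$ is independent.
\end{enumerate}
Then there is a constant $c$ with the following property. Let
$M\supset K$ be a number field and $V$ a finite set of its places. Let
$\xi,\eta\in M$ satisfy $\xi R(\xi,\eta)\ne0$, let $\al_1,\dots,\al_l$ be
nonzero vectors over $M$, and let $H,\lambda\ge2$. Suppose that
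\begin{enumerate}
\item[(i)] $h(\xi,\eta,\al_1,\dots,\al_l)\le H$;
\item[(ii)] for all $w\in V$ and all $k$, we have $|(\xi,\eta)|_w<r_w$
and $\al_k\cdot\ff_k(\xi,\eta)=0$ in $M_w$;
\item[(iii)] $\sum_{w\in V}n_w\log\bigl(r_w/|(\xi,\eta)|_w\bigr)\ge H/\lambda$.
\end{enumerate}
Then $H\le\lambda^c$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of such data with $H\to\infty$ and
$\lambda=H^{o(1)}$. All objects below vary along this sequence, and we
pass to subsequences freely. Call a quantity \emph{small} if it is at
most $H^{o(1)}$. Call a polynomial over $K$ small if its degree and its
logarithmic height are small. Any fixed polynomial in small quantities is
small. After reordering and rescaling, we may assume that the first entry
of each $\al_k$ is $1$, with $O(H)$ in place of $H$ in (i).

\emph{Step 1: choice of coordinates.}
Go through $\xi$, $\eta$ and the entries of the $\al_k$, in this order.
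If, along some subsequence, the current number and those already kept are
a zero of a nonzero small polynomial, pass to that subsequence and
discard the current number. Otherwise keep it. At the end:
\begin{equation}\label{eq:free}
 \text{along no subsequence does a nonzero small polynomial vanish at the kept numbers.}
\end{equation}
A root of a nonzero small polynomial in one variable has small height,
whereas $h(\xi)\ge H/\lambda$ by (iii). So $\xi$ is kept. Let
$\be=(\beta_1,\dots,\beta_r)$, with $r\ge0$, be the kept entries of the
$\al_k$. Let $\uu=(u_1,\dots,u_r)$ be corresponding variables, and put
$\zz:=(\xi,\eta,\be)$. There are two cases.
\begin{itemize}
\item If $\eta$ is kept, put $\kappa:=2$, $\mathcal P:=K[x,y,\uu]$ and
$Q:=0$.
\item Otherwise put $\kappa:=1$ and $\mathcal P:=K[x,\uu]$, and let
$Q\in K[x,y]$ be a nonzero small polynomial with $Q(\xi,\eta)=0$. By
Gelfond's inequality for the height of a factor
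\cite[Theorem~1.6.13]{BG06}, we may take $Q$ irreducible over $K$. It is
then squarefree over $\CC$ and coprime to $xR$.
\end{itemize}
We shall contradict \eqref{eq:free} by finding a nonzero small
$P\in\mathcal P$ with $P(\zz)=0$.

\emph{Step 2: elimination.}
Fix $k$, and write $\ff_k=(f_0,\dots,f_n)$ and
$\al_k=(1,\alpha_1,\dots,\alpha_n)$. By Step~1 there are small
polynomials $P_i\in\mathcal P[W_i]$, of positive degree in $W_i$, with
$P_i(\zz,\alpha_i)=0$. For a kept entry $\alpha_i=\beta_j$ we take
$W_i-u_j$. Treating the $f_i$ as indeterminates, eliminate
$W_1,\dots,W_n$ from $f_0+\sum W_if_i$ by successive resultants with the
$P_i$. The result is
\begin{equation}\label{eq:norm}
 G_k=\ell_k\prod_{\omega_1,\dots,\omega_n}
 (f_0+\omega_1f_1+\dots+\omega_nf_n),
\end{equation}
where $\omega_i$ runs over the roots of $P_i$, with multiplicity, and
$\ell_k$ is a product of positive powers of the leading coefficients of
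the $P_i$. It is obtained from $n$ determinants of small size, so it is a
small polynomial in $x,y,\uu,\ff$. We view it in $K[[x,y]][\uu]$. By
(ii), $G_k(\zz)=0$ in $M_w$ for all $w\in V$.

Choose $\uu_0\in\Z^r$ such that none of the polynomials
$\ell_k(x,y,\uu_0)$ is zero. If $\kappa=1$, these depend only on $x$, and
we put $Q^*:=Q$. If $\kappa=2$, we put $Q^*:=y-\nu x$, where $\nu\in\Z$
is chosen so that $Q^*$ divides neither them nor $R$. The heights of
$\uu_0$ and $\nu$ will not matter.

Let $\psi$ be a branch of $Q^*$. Then $R|_\psi\ne0$. After the
substitution $y=\psi$, $\uu=\uu_0$ in \eqref{eq:norm}, the factor
$\ell_k$ is nonzero and the $\omega_i$ lie in $\overline{\CC(x)}$. By
(I), $G_k(x,\psi,\uu_0)\ne0$ for at least one $k$. There are at most
$\deg Q^*$ branches, so for some positive integer $t\le1+l\deg Q^*$ the
series
\[
 G:=\sum_{k=1}^lt^kG_k,\qquad g:=G(x,y,\uu_0)
\]
satisfy $g|_\psi\ne0$ for all of them. By Lemma~\ref{lem:zero}, the ideal
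$(Q^*,g)$ has small colength. When $\kappa=2$, it follows that $g$ has
small order at the origin.

Put $\cO_m:=K[[x,y]]/\bigl((Q)+(x,y)^m\bigr)$. A nonzero series of order
$e$ generates, together with $(x,y)^m$, an ideal of colength at most
$em$. In both cases, therefore, there is a small positive integer
$\delta\ge\deg_{\uu}G$ such that
\begin{equation}\label{eq:lengths}
 \dim\cO_m\le\delta m^{\kappa},\qquad
 \dim\cO_m/g\cO_m\le\delta m^{\kappa-1}\qquad\text{for all }m\ge1.
\end{equation}

\emph{Step 3: counting.}
Let $D\ge\delta$ be an integer and $m:=C_0\lceil\lambda\rceil D$, where
the integer constant $C_0$ is chosen in Step~4. Let $\cO_m[\uu]_D$ be the
space of polynomials over $\cO_m$ of degree less than $D$ in each $u_i$.
Consider multiplication by $G$,
\[
 \cO_m[\uu]_D\longrightarrow\cO_m[\uu]_{D+\delta}.
\]
Expand in monomials in $\uu-\uu_0$, ordered by degree, and omit those
monomials of the target that do not occur in the source. The map becomes
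block triangular, with $D^r$ diagonal blocks equal to multiplication by
$g$. Its rank is therefore at least $D^r\dim g\cO_m$. By
\eqref{eq:lengths}, the cokernel of the original map has dimension at
most
\[
 \bigl((D+\delta)^r-D^r\bigr)\delta m^\kappa+D^r\delta m^{\kappa-1}
 \ll(C_0\lambda\delta)^2D^{r+\kappa-1}.
\]
Choose a small $D$ for which this dimension is less than $D^{r+\kappa}$.
The latter is the dimension of the space of $P\in\mathcal P$ of degree
less than $D$ in each variable, so some nonzero such $P$ maps to zero in
the cokernel. Thus there are $U_1,U_2\in K[x,y,\uu]$, of degree less than
$m$ in $(x,y)$ and less than $2D$ in each $u_i$, such that
\[
 \Psi:=P-U_1G-U_2Q
\]
has no terms of degree less than $m$ in $(x,y)$.

This condition is a homogeneous linear system over $K$ in the
coefficients of $P,U_1,U_2$. The system has small size, and its entries
have small height by \eqref{eq:taylor}. By Cramer's rule its solution
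space has a basis of small height, and some member of this basis has
$P\ne0$. We may thus assume that $P,U_1,U_2$ are small.

\emph{Step 4: the product formula.}
The series $\Psi$ is a small polynomial in $x,y,\uu,\ff$. Since the radii
are adapted, $\sum_wn_w\log^+\|\Psi\|_w$ is small. Moreover
$\deg_{\uu}\Psi\le3rD$ and $\deg P\le(r+2)D$. For $w\in V$ we have
$P(\zz)=\Psi(\zz)$ in $M_w$, and we apply \eqref{eq:schwarz}. At the
other places we bound $P(\zz)$ by the triangle inequality. If
$P(\zz)\ne0$, then (i) and (iii) give
\[
 0=\sum_wn_w\log|P(\zz)|_w\le H^{o(1)}+C_1DH-mH/\lambda,
\]
where the constant $C_1$ does not depend on $C_0$. Take $C_0\ge C_1+1$.
The right side is then at most $H^{o(1)}-DH$, which is eventually
negative. Hence $P(\zz)=0$ from some point on, contradicting
\eqref{eq:free}.
\end{proof}

\section{Transported isogenies and de Rham coordinates}\label{sec:transport}

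\subsection{The center}
We return to the curve $C$. Let $U\subset\mathbb A^1$ be a dense open set
over which $j_1$ is finite and \'etale, and such that no $j_i$ takes the
value $0$ or $1728$ on $C^\circ:=j_1^{-1}(U)$. Since $\cS$ is infinite,
we can fix $s_0\in\cS\cap C^\circ$. Fix also isogenies
$b_k:E_{k,s_0}\to E_{1,s_0}$ for $k=2,3$. Let $K$ be a finite Galois
extension of $\Q$ over which all these data are defined and the curves
$E_{i,s_0}$ are semistable. Put $x:=j_1-j_1(s_0)$, and let
$J=(J_1,J_2,J_3)\in K[[x]]^3$ be the Taylor expansion of the coordinates
at $s_0$.

On the first de Rham cohomology of a curve in short Weierstrass form we
use the basis $(\omega,\mathsf x\omega)$, where
$\omega=d\mathsf x/2\mathsf y$. Its cup product does not depend on the
curve. Let $A_k$ and $B_k$ be the matrices of $a_k^*$ and $b_k^*$. Let
$Y_i(x)\in\SL_2(K[[x]])$ be the matrix of parallel transport from $s_0$
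to $J(x)$ for the Gauss--Manin connection of $E_i$. The transport of
$b_k^*$ is
\[
 Z_k(x):=Y_k(x)\,B_k\,Y_1(x)^{-1}\qquad(k=2,3).
\]

The entries of $J$, $Y_i$ and $Z_k$ are regular. Indeed, the coordinate
ring of $U$ is $K[x,1/q]$ with $q(0)\ne0$. That of $C^\circ$ is a finite
module over it, is stable under $d/dx$, and contains the entries of the
connection matrices. Take generators of this module that include
$1,j_1,j_2,j_3$. These generators and their products with the entries of
the $Y_i$ satisfy a system \eqref{eq:system}.

\subsection{Linear independence}
For $\sigma\in\Gal(K/\Q)$, a superscript $\sigma$ denotes conjugation of
coefficients. Part (2) of the next lemma is the case of a curve in
\cite[Proposition~7.1]{Pap26}.

\begin{lemma}\label{lem:independence}
\leavevmode
\begin{enumerate}
\item For each $k$, the constant $1$ and the four entries of $Z_k(x)$ are
linearly independent over $\overline{\CC(x)}$. So are the sixteen
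products of an entry of $Z_2(x)$ with an entry of $Z_3(x)$.
\item Let $\psi\ne0$ be a branch. Suppose that, for both $k=2$ and $k=3$,
the eight entries of $Z_k(x)$ and $Z_k^\sigma(y)$ are dependent along
$\psi$. Then there are $m_1,m_2,m_3\ge1$ with
\begin{equation}\label{eq:hecke}
 \Phi_{m_i}\bigl(J_i(x),J_i^\sigma(\psi(x))\bigr)=0\qquad(i=1,2,3).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall a standard fact. Consider finitely many nonisotrivial
elliptic families over a smooth connected complex curve $S$. Call two of
them \emph{linked} if they become isogenous over a finite cover. If a
family is linked to no other, then the Zariski closure of the monodromy
group in $\prod\SL_2$ contains the factor of that family.

To see this, note that the monodromy of each family has finite index in
$\SL_2(\Z)$. So the Lie algebra of the closure surjects onto each factor
$\mathfrak{sl}_2$. It is therefore semisimple, and each projection is
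nonzero on exactly one simple ideal. If two families give the same ideal,
then over a finite cover the homomorphisms between their local systems
form a one-dimensional $\Q$-space. By the theorem of the fixed part
\cite[\S4.1]{Del71} this is a Hodge structure of weight zero. It thus has
type $(0,0)$ and yields an isogeny. The ideal attached to an unlinked
family is therefore the corresponding factor, as claimed.

Now take for $S$ a curve on which the $J_i(x)$, in case (2) also the
$J_i^\sigma(\psi(x))$, and the coefficients of the given linear relations
are regular functions. After shrinking $S$, pull back the families $E_i$,
and in case (2) also the $E_i^\sigma$. They are nonisotrivial. Since $C$
lies in no proper special subvariety, no two of the $E_i$ are linked, and
no two of the $E_i^\sigma$ are linked.

Each relation holds on a small disc in $S$. Continuation along a loop
multiplies each transport matrix on the right by its monodromy matrix.
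Hence, if $E_i$ is linked to no other family occurring in the relation,
the relation persists when $Y_i$ is replaced by $Y_i\gamma$, for any
$\gamma\in\SL_2(\CC)$. For $i\in\{1,k\}$, the value of $Z_k$ at a point
of the disc then runs through all matrices of determinant $\det B_k$.
These matrices lie in no affine hyperplane. Varying $Y_2$ and $Y_3$
independently proves (1).

In (2), a nontrivial relation for the index $k$ must involve $Z_k$, by
the same argument applied to $Z_k^\sigma$ alone. So each of $E_1,E_k$ is
linked to one of $E_1^\sigma,E_k^\sigma$. Since $E_1$ is linked to at
most one $E_i^\sigma$, comparing $k=2$ with $k=3$ shows that it is linked
to $E_1^\sigma$. Then $E_k$ is linked to $E_k^\sigma$, and
\eqref{eq:hecke} follows.
\end{proof}

Call $\sigma$ \emph{exceptional} if there is a branch as in (2). Setting
$x=0$ in \eqref{eq:hecke} gives
$\Phi_{m_i}(j_i(s_0),\sigma j_i(s_0))=0$. By Remark~\ref{rem:simple}, the
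integers $m_i$ therefore depend only on $\sigma$. Put
\[
 R_\sigma:=
 \begin{cases}
 y\,\Phi_{m_1}\bigl(j_1(s_0)+x,\ \sigma j_1(s_0)+y\bigr)&\text{if $\sigma$ is exceptional},\\
 y&\text{otherwise}.
 \end{cases}
\]
Then the two tuples in (2) satisfy hypothesis (I) of
Proposition~\ref{prop:linear} with $R=R_\sigma$.

\subsection{Height of the matrices}

\begin{lemma}\label{lem:velu}
For $s\in\cS$ we have $h(A_k)\ll h_s+\log N_k$.
\end{lemma}

\begin{proof}
Write $N=N_k$, and write $E_{1,s}$ as
$\mathsf y^2=\mathsf x^3+\mathsf a\mathsf x+\mathsf b$. Put
$S_n:=\sum\mathsf x(P)^n$, where $P$ runs over the nonzero points of
$\ker a_k$, and let $t_P$ denote translation by $P$. By V\'elu's formulas
\cite{Vel71}, the quotient by $\ker a_k$ has a short Weierstrass equation
whose differential pulls back to $\omega$, and whose first coordinate and
linear coefficient are
\[
 \mathsf x'=\mathsf x+\sum_P\bigl(t_P^*\mathsf x-\mathsf x(P)\bigr),\qquad
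 \mathsf a'=\mathsf a-15S_2-5(N-1)\mathsf a.
\]
Translations act trivially on cohomology, so
\[
 A_k=\begin{pmatrix}1&-S_1\\0&N\end{pmatrix}
 \begin{pmatrix}\mu^{-1}&0\\0&\mu\end{pmatrix},
\]
where $\mu^4\mathsf a'$ is the linear coefficient of $E_{k,s}$. That
coefficient is nonzero and has height $O(h_s)$. It therefore suffices to
bound $h(S_1)$ and $h(S_2)$. The required bounds follow by summing over
all places the estimate
\[
 |\mathsf x(P)|_w\le\gamma_w\max\bigl(|\mathsf a|_w^{1/2},|\mathsf b|_w^{1/3}\bigr),
\]
in which $\gamma_w=|N|_w^{-2}$ at finite places and $\gamma_w\ll N^2$ at
archimedean places.

At a finite place, the estimate holds because $\mathsf x(P)$ is a root of
the squared $N$-division polynomial. This polynomial lies in
$\Z[\mathsf x,\mathsf a,\mathsf b]$, is homogeneous for the weights
$1,2,3$, and has leading coefficient $N^2$ in $\mathsf x$. At an
archimedean place we may assume, by homogeneity, that the period lattice
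is $\Z+\Z\tau$ with $\tau$ in the standard fundamental domain. The
maximum on the right is then bounded below, and
$|\wp(z)|\ll1+\operatorname{dist}(z,\Z+\Z\tau)^{-2}$, both uniformly in
$\tau$. For a nonzero $N$-torsion point the distance is at least $1/N$.
\end{proof}

\section{Places of proximity and integral traces}\label{sec:traces}

\subsection{Proximity}
Fix a finite set $\Sigma$ of places of $\Q$, containing $2,3,\infty$, and
radii adapted to the entries of $J,Y_i,Z_k$ and their conjugates, with
$r_p=p^{-1/(p-1)}$ for $p\notin\Sigma$. Take $\Sigma$ so large that,
outside it, the algebraic series $J_i$ have integral coefficients
(Eisenstein's theorem) and the equations of the $E_{i,s_0}$ have unit
discriminant. We also put in $\Sigma$ the finitely many primes excluded
in the proof of Lemma~\ref{lem:frobenius}. We then take the radii at
$\Sigma$ as small as the proof of Lemma~\ref{lem:traces} requires. None
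of these choices depends on $s$.

In proving Theorem~\ref{thm:height} we may ignore finitely many points,
and those with $h_s<d_s$. So from now on let $s\in\cS\cap C^\circ$
satisfy $\xi:=x(s)\ne0$ and $h_s\ge d_s$. By \eqref{eq:degrees} and
Lemma~\ref{lem:velu},
\begin{equation}\label{eq:heights}
 h(\xi,A_2,A_3)\ll h_s.
\end{equation}
The conjugates of $a_k$ over $K(s)$ are $\pm a_k$. Hence $a_2$ and $a_3$
are defined over a field $L\supset K(s)$ with $[L:\Q]\ll d_s$. Let $M$ be
the Galois closure of $L$ over $\Q$.

\begin{definition}
Let $V(s)$ be the finite set of places $w$ of $M$ such that
$|\xi|_w<r_w$ and $s=J(\xi)$ in $M_w^3$.
\end{definition}

\begin{lemma}\label{lem:proximity}
If $h_s$ exceeds a constant, then
$\sum_{w\in V(s)}n_w\log(r_w/|\xi|_w)\gg h_s$.
\end{lemma}

\begin{proof}
By Riemann--Roch, there is $\varphi\in K(C)$ with a pole of some order
$e\ge1$ at $s_0$ and no other pole on the smooth completion of $C$. As
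$\varphi$ is nonconstant, $h_s\ll1+h(\varphi(s))$. For each $p\le\infty$
there is a constant $\gamma_p\ge1$ such that, for $w\mid p$,
\[
 |\varphi(s)|_w>\gamma_p\quad\Longrightarrow\quad
 |\xi|_w<1,\quad s=J(\xi),\quad|\varphi(s)|_w\le\gamma_p|\xi|_w^{-e}.
\]
Indeed, a point tends to $s_0$ when $\varphi$ tends to infinity, and
$x^e\varphi$ is a unit at $s_0$. Spreading out over the integers shows
that we can take $\gamma_p=1$ for almost all $p$.

Let $\Sigma'$ be the set of primes below a place with $|\xi|_w<1$.
Summing over all places, we get
\[
 h(\varphi(s))\le O(1)+e\sum_{w\in V(s)}n_w\log\frac{r_w}{|\xi|_w}
 +e\sum_{p\in\Sigma'}\frac{\log p}{p-1}.
\]
Now $\sum_{p\in\Sigma'}\log p\le[\Q(\xi):\Q]\,h(\xi)\ll h_s^2$. Splitting
the last sum in the display at $p=h_s^2$ shows that it is $O(\log h_s)$.
\end{proof}

\subsection{The two traces}
For $w\in V(s)$ and $k\in\{2,3\}$, evaluate $Z_k(\xi)$ in $M_w$ and put
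\[
 \Theta_{k,w}:=A_kZ_k(\xi),\qquad T_{k,w}:=\tr\Theta_{k,w}.
\]

We use the comparison theorem of Berthelot and Ogus
\cite[Corollary~2.5]{BO83}, \cite[\S3]{Ogu84} in the following form; see
also \cite[Lemmas~3.1 and~3.3]{DOP25}. The de Rham cohomology of an
elliptic curve with good reduction over a $p$-adic field is canonically
the crystalline cohomology of its reduction, with scalars extended. This
identification is compatible with homomorphisms. For a Weierstrass family
with unit discriminant over $\cO[[z]]$, where $\cO$ is the ring of
integers, it is also compatible with parallel transport in the disc
$|z|<1$.

\begin{lemma}\label{lem:traces}
Let $w\in V(s)$.
\begin{enumerate}
\item If $w$ is finite, then $E_{i,s}$ and $E_{i,s_0}$ have the same good
reduction $\widetilde E_i$. In a basis independent of $k$, the matrix
$\Theta_{k,w}$ gives the action on crystalline cohomology of
$\theta_k:=\tilde b_k\tilde a_k\in\End(\widetilde E_1)$.
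\item In all cases $T_{k,w}\in\Z$ and $h(T_{k,w})\ll d_sh_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\mid p$ be finite, and let $v$ be the place of $K$ below it.
Suppose first that the central fibers have multiplicative reduction at
$v$, so that $p\in\Sigma$. On a small $v$-adic disc around $s_0$, the
Tate parameters $q_1,q_2$ of $E_1,E_2$ are analytic and have constant
absolute value. Two Tate curves are isogenous exactly when
$q_1^a=q_2^b$ for some $a,b\ge1$, and there is then an isogeny of degree
$ab$ \cite[Chapter~IV, \S A.1]{Ser68}. Fix such $a,b$ for $s_0$. At any
point of $\cS$ in the disc, absolute values force the same ratio of
exponents, so $q_1^a/q_2^b$ is a root of unity there. Shrink the disc
until $|q_1^a/q_2^b-1|<p^{-1/(p-1)}$ on it. This root of unity is then
$1$, so the two fibers are joined by an isogeny of degree $ab$. Only
finitely many points of $C$ have this property. Hence, for small $r_p$,
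the disc contains no point of $\cS$ other than $s_0$, and no place of
$V(s)$ lies above $v$.

Suppose now that the central fibers have good reduction at $v$. After a
constant change of Weierstrass coordinates, the equation of $E_i$ along
$J(x)$ has coefficients in $\cO_v[[x/p^n]]$ and unit discriminant, for
some $n\ge0$. If $p\notin\Sigma$, no change is needed and $n=0$. If
$p\in\Sigma$, we take $r_p\le p^{-n}$. The comparison theorem now gives
(1). So $T_{k,w}$ is the trace of $\theta_k$, an integer of absolute
value at most $2\sqrt{N_k\deg b_k}$. With \eqref{eq:degrees}, this gives
(2).

If $w$ is archimedean, then isogenies and parallel transport preserve
integral Betti cohomology, so $T_{k,w}\in\Z$. Since $Z_k$ is bounded on
the disc, $h(T_{k,w})\le O(1)+[L:\Q]\,h(A_k)$, and \eqref{eq:heights}
gives (2).
\end{proof}

\section{Conjugation by Frobenius}\label{sec:frobenius}

Let $w\in V(s)$ lie above $p\notin\Sigma$. Choose
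$\sigma=\sigma_w\in\Gal(M/\Q)$ that fixes $w$ and induces the $p$-th
power map on its residue field. We also write $\sigma$ for its
restriction to $K$. It extends to an isometric automorphism of $M_w$,
which fixes the integers $T_{k,w}$. As in \cite{OAI26a,Pap26}, we obtain
$|\sigma\xi|_w=|\xi|_w$ and
\begin{equation}\label{eq:paired}
 \tr\bigl(A_kZ_k(\xi)\bigr)-\tr\bigl(A_k^\sigma Z_k^\sigma(\sigma\xi)\bigr)=0
 \quad\text{in }M_w\qquad(k=2,3).
\end{equation}
Proposition~\ref{prop:linear} can use these relations only when
$R_\sigma(\xi,\sigma\xi)\ne0$. In the opposite case there is another
relation, by the sign argument of \cite[\S8.2]{Pap26}.

\begin{lemma}\label{lem:frobenius}
If $R_\sigma(\xi,\sigma\xi)=0$, then $T_{2,w}T_{3,w}=0$ or the matrices
$\Theta_{2,w}$ and $\Theta_{3,w}$ commute.
\end{lemma}

\begin{proof}
Since $\sigma\xi\ne0$, the element $\sigma$ is exceptional, and
$(s,\sigma s)$ lies on the curve $\Phi_{m_1}(j_1,j_1')=0$ in
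$C\times C^\sigma$. Here $j_i'$ denotes a coordinate of the second
factor. The functions $j_1,j_1'$ give local coordinates at
$(s_0,\sigma s_0)$, so the curve is smooth there by
Remark~\ref{rem:simple}. Only one of its components passes through that
point. By \eqref{eq:hecke}, all three equations $\Phi_{m_i}(j_i,j_i')=0$
hold on this component.

Choose a polynomial over $K$ that vanishes on the other components and
not at $(s_0,\sigma s_0)$. Excluding finitely many primes, we may assume
that its coefficients are integral at $w$ and that its value at this
point is a unit. Since $(s,\sigma s)\equiv(s_0,\sigma s_0)$ modulo $w$,
the point $(s,\sigma s)$ lies on none of the other components. We thus
have cyclic isogenies
\[
 \phi_{i,t}:E_{i,t}\longrightarrow(E_{i,t})^\sigma
 \quad\text{of degree }m_i\qquad(i=1,2,3;\ t=s,s_0).
\]

Reduce them at an extension of $w$ to $\Qbar$. Both $\phi_{i,s}$ and
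$\phi_{i,s_0}$ reduce to isogenies from $\widetilde E_i$ to its Frobenius
twist $\widetilde E_i^{(p)}$. Excluding finitely many more primes, we may
assume that $p\nmid m_i$, and that modulo $w$ the number
$\sigma j_i(s_0)$ remains a simple root of $\Phi_{m_i}(j_i(s_0),\cdot)$
and differs from $0$ and $1728$. The two reductions then have the same
cyclic kernel, so they agree up to sign. Choose the signs so that they
are equal, and call them $\phi_i$.

The groups of homomorphisms in characteristic zero have rank one. Hence,
for each $k$, there are $c,c'\in\Q$ with
\[
 a_k^\sigma\,\phi_{1,s}=c\,\phi_{k,s}\,a_k,\qquad
 b_k^\sigma\,\phi_{k,s_0}=c'\,\phi_{1,s_0}\,b_k.
\]
Comparing degrees gives $c^2=m_1/m_k$ and $c'^2=m_k/m_1$, so $cc'=\pm1$.
Reducing and composing, we get
$\theta_k^{(p)}\phi_1=\pm\phi_1\theta_k$. Let
$\mathrm{Fr}:\widetilde E_1\to\widetilde E_1^{(p)}$ be the Frobenius
isogeny, and put $\pi:=\phi_1^{-1}\mathrm{Fr}$ in
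$\End(\widetilde E_1)\otimes\Q$. Since
$\mathrm{Fr}\,\theta_k=\theta_k^{(p)}\,\mathrm{Fr}$, we obtain
\[
 \pi\theta_k\pi^{-1}=\pm\theta_k\qquad(k=2,3).
\]
A minus sign forces $T_{k,w}=0$. Otherwise both $\theta_k$ centralize
$\pi$. The degree $p/m_1$ of $\pi$ is not a square, so $\pi\notin\Q$. In
a quadratic field or a quaternion division algebra over $\Q$, the
centralizer of such an element is commutative. Hence $\theta_2$ and
$\theta_3$ commute, and Lemma~\ref{lem:traces}(1) completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $s$ be as in Section~\ref{sec:traces}, with $h_s$ large. As in
\cite[\S5.3]{Pap26}, we divide $V(s)$ into classes, using the first of
the following rules that applies.
\begin{enumerate}
\item Places above $\Sigma$ are grouped by the place of $L$ below them.
On each class $T_{2,w}$ is a single integer $T$, and
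$\tr(A_2Z_2(\xi))-T=0$.
\item For $k=2,3$, the places with $T_{k,w}=0$ form one class. On it,
$\tr(A_kZ_k(\xi))=0$.
\item The places at which $\Theta_{2,w}$ and $\Theta_{3,w}$ commute form
one class. On it, the upper left entry of $[A_2Z_2(\xi),A_3Z_3(\xi)]$
vanishes. This entry is a bilinear form in $Z_2(\xi)$ and $Z_3(\xi)$, and
the form is nonzero because $A_2$ and $A_3$ are invertible.
\item The remaining places are grouped by the restriction of $\sigma_w$
to $L$. On each class the relations \eqref{eq:paired} are the same, and
$R_\sigma(\xi,\sigma\xi)\ne0$ by Lemma~\ref{lem:frobenius}.
\end{enumerate}
There are $O(d_s)$ classes. By Lemma~\ref{lem:proximity}, one of them,
say $V$, satisfies
\[
 \sum_{w\in V}n_w\log(r_w/|\xi|_w)\gg h_s/d_s.
\]

Apply Proposition~\ref{prop:linear} to the relations on $V$. In cases
(1)--(3), take $l=1$, $\eta=0$, $R=1$ and the appropriate tuple from
Lemma~\ref{lem:independence}(1). In case (4), take $l=2$,
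$\eta=\sigma\xi$, $R=R_\sigma$ and the two tuples from
Lemma~\ref{lem:independence}(2). In every case (I) and (ii) hold, and the
tuples and $R$ belong to a finite list independent of $s$. By
\eqref{eq:heights} and Lemma~\ref{lem:traces}(2), condition (i) holds
with $H\asymp d_sh_s$. Condition (iii) then holds with
$\lambda\ll d_s^2$. We conclude that $h_s\le d_s^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the same three published results as \cite{Pap26}. Let $C$ be as in
the theorem.
\begin{enumerate}
\item[(a)] If $C$ is not defined over $\Qbar$, the theorem holds for $C$
\cite[Theorem~1.4]{Pil17}.
\item[(b)] If $C$ is defined over $\Qbar$, only finitely many of its
points lie on a special subvariety of codimension at least two that has a
constant coordinate \cite[Theorem~2]{HP12}.
\item[(c)] If $C$ is defined over $\Qbar$ and
$\max(N_2,N_3)\le d_s^{O(1)}$ for all $s\in\cS$, then $\cS$ is finite.
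This is the counting argument of \cite[Proposition~5.1]{HP12}, in which
asymmetry serves only to supply such a bound; see \cite[\S1.A]{DO25} and
\cite[\S5]{DOP25}.
\end{enumerate}
By (a) we may assume that $C$ is defined over $\Qbar$. Statement (b)
covers in particular the special points of $C$. On a special curve with
no constant coordinate, the three coordinates are pairwise related by
modular equations. A point of $C$ on such a curve is algebraic, and is
either special or in $\cS$. It remains to show that $\cS$ is finite.
Theorem~\ref{thm:height} and \eqref{eq:degrees} give
$\max(N_2,N_3)\le d_s^{O(1)}$, so this follows from (c).
\end{proof}

\begin{thebibliography}{OAI26b}

\bibitem[And89]{And89}
Y.~Andr\'e, \emph{$G$-functions and geometry}, Vieweg, 1989.

\bibitem[And95]{And95}
Y.~Andr\'e, \emph{Th\'eorie des motifs et interpr\'etation
g\'eom\'etrique des valeurs $p$-adiques de $G$-fonctions (une
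introduction)}, in Number theory (Paris, 1992--1993), Cambridge Univ.
Press, 1995, 37--60.

\bibitem[BO83]{BO83}
P.~Berthelot and A.~Ogus, \emph{$F$-isocrystals and de Rham
cohomology.~I}, Invent. Math. \textbf{72} (1983), 159--199.

\bibitem[Bom81]{Bom81}
E.~Bombieri, \emph{On $G$-functions}, in Recent progress in analytic
number theory, Vol.~2, Academic Press, 1981, 1--67.

\bibitem[BG06]{BG06}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry},
Cambridge Univ. Press, 2006.

\bibitem[DO25]{DO25}
C.~Daw and M.~Orr, \emph{Zilber--Pink in a product of modular curves
assuming multiplicative degeneration}, Duke Math. J. \textbf{174} (2025),
2877--2926.

\bibitem[DOP25]{DOP25}
C.~Daw, M.~Orr and G.~Papas, \emph{Some new cases of Zilber--Pink in
$Y(1)^3$}, arXiv:2510.09603.

\bibitem[Del71]{Del71}
P.~Deligne, \emph{Th\'eorie de Hodge.~II}, Publ. Math. IH\'ES \textbf{40}
(1971), 5--57.

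\bibitem[Fal83]{Fal83}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[GR14]{GR14}
\'E.~Gaudron and G.~R\'emond, \emph{Th\'eor\`eme des p\'eriodes et
degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. \textbf{89}
(2014), 343--403.

\bibitem[HP12]{HP12}
P.~Habegger and J.~Pila, \emph{Some unlikely intersections beyond
Andr\'e--Oort}, Compos. Math. \textbf{148} (2012), 1--27.

\bibitem[Ogu84]{Ogu84}
A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology.~II. Convergent
isocrystals}, Duke Math. J. \textbf{51} (1984), 765--850.

\bibitem[OAI26a]{OAI26a}
OpenAI, \emph{Quaternionic division points on curves in the Siegel
threefold}, preprint, 24 September 2026,
\url{https://github.com/openai/math}.

\bibitem[OAI26b]{OAI26b}
OpenAI, \emph{Effective Zilber--Pink for mixed Shimura varieties},
preprint, 11 December 2026.

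\bibitem[Pap24]{Pap24}
G.~Papas, \emph{Zilber--Pink in $Y(1)^n$: beyond multiplicative
degeneration}, preprint, 2024.

\bibitem[Pap26]{Pap26}
G.~Papas, \emph{The Zilber--Pink conjecture for curves in $Y(1)^3$},
arXiv:2611.39180.

\bibitem[Pil17]{Pil17}
J.~Pila, \emph{On a modular Fermat equation}, Comment. Math. Helv.
\textbf{92} (2017), 85--103.

\bibitem[Ser68]{Ser68}
J.-P.~Serre, \emph{Abelian $l$-adic representations and elliptic curves},
Benjamin, 1968.

\bibitem[Shi89]{Shi89}
A.~B.~Shidlovskii, \emph{Transcendental numbers}, de Gruyter, 1989.

\bibitem[Sil86]{Sil86}
J.~H.~Silverman, \emph{Heights and elliptic curves}, in Arithmetic
geometry, Springer, 1986, 253--265.

\bibitem[V\'el71]{Vel71}
J.~V\'elu, \emph{Isog\'enies entre courbes elliptiques}, C. R. Acad. Sci.
Paris S\'er. A \textbf{273} (1971), 238--241.

\end{thebibliography}

\end{document}
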